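# Lagrangian descriptors for open maps: exact detection of homoclinic tangles and of their Lazutkin invariants

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a rigorous theory of the Lagrangian descriptors for open maps, which Carlo and Borondo found numerically to peak on homoclinic tangles of the tribaker map. For that map we locate the peaks and obtain their asymptotic heights in closed form, for every period and every step reflectivity below one. We then show that the same descriptor fails for the opened cat map, where spurious peaks outgrow homoclinic ones. Using the Euclidean length of each step removes this defect for smooth area-preserving open maps with a hyperbolic trapped set. Away from the periodic orbits themselves, the local averages of the new descriptor diverge at the maximal rate exactly at the surviving homoclinic and heteroclinic points. For exponent $-2$, the descriptor divided by the square of the integration time converges to a sum of point masses on these points, each inversely proportional to the corresponding Lazutkin invariant.

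## I. Introduction

Lagrangian descriptors (LDs) accumulate a positive quantity along trajectories and display invariant manifolds as singular features [1,2]. Lopesino *et al.* [3] introduced them for maps and proved that, for positive exponents below one, they are singular on the manifolds of several model saddles. They also noticed that, for a rotated saddle, the individual terms are singular on lines that only approach those manifolds. The method was later applied to the cat map [4] and extended to unbounded maps [5]. Examples in which it misleads were given in Ref. [6].

For open maps, Carlo and Borondo [7] multiplied a forward and a backward descriptor, weighted each step by the surviving intensity, and took a negative exponent. In simulations of the tribaker map they found peaks on the homoclinic tangles of periodic orbits (POs). They checked this against symbolic dynamics for periods one and two, assumed it for period three, and proposed the method for generic systems. The product form has since been used numerically in the stadium [8] and in mushroom billiards [9]. We know of no proof that it detects tangles, or of any interpretation of the size of its peaks.

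In this paper we settle both questions for hyperbolic dynamics. Theorem 1 proves the observation of Ref. [7] for all periods and gives the peak heights. Proposition 1 shows that this success does not carry over to other hyperbolic maps. Theorem 2 shows that a rotation-invariant variant does detect the tangle in nonlinear hyperbolic open maps. Theorem 3 shows that this variant also measures Lazutkin's invariant, the standard symplectic measure of the transversality of a homoclinic intersection [10]. This may be useful in semiclassical theories built on homoclinic circuits [11].

Section II defines the descriptors and the systems. Section III contains the results and their proofs, and Sec. IV the conclusions.

## II. Lagrangian descriptors for open maps

Let $f$ be an invertible area-preserving map of the torus or the plane, and write $x_t=f^t(x)=(q_t,p_t)$. The opening is described by a measurable reflectivity $F$ with values in $[0,1]$. The step from $x_t$ to $x_{t+1}$ carries the intensity

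$$
I_t(x)=\prod_{j=0}^{t}F(x_j)\quad(t\ge0),\qquad I_t(x)=\prod_{j=t}^{-1}F(x_j)\quad(t<0).
\tag{1}
$$

This is the time-symmetric form of the attenuation rule of Ref. [7]. Up to normalization, the descriptor is

$$
L=L^-L^+,\qquad L^+=\sum_{t=0}^{T-1}I_t\,g(x_t),\qquad L^-=\sum_{t=-T}^{-1}I_t\,g(x_t).
\tag{2}
$$

We write the negative exponent as $-s$ and consider two kernels,

$$
g_{\rm c}(x)=|q_1-q_0|^{-s}+|p_1-p_0|^{-s},\qquad g_{\rm e}(x)=|f(x)-x|^{-s}.
\tag{3}
$$

The componentwise descriptor $L_{\rm c}$ is that of Ref. [7], where $s=0.3$. The Euclidean descriptor $L_{\rm e}$ uses a negative power of the arclength element of Refs. [1,3].

The factor $L^-$ equals $L^+$ for the pair $(f^{-1},F\circ f^{-1})$, so it suffices to prove forward estimates. POs of period $k$ are treated by replacing $f$ by $f^k$ and $F$ by $\prod_{j=0}^{k-1}F\circ f^j$. We therefore speak only of fixed points. The symbol $\langle\cdot\rangle_X$ denotes the average over a set $X$, and $B(x,\delta)$ is a disc. Constants $C>0$ and $0<\theta<1$ may change from line to line, but do not depend on time or resolution.

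Our first system is the tribaker map

$$
\mathcal B(q,p)=\bigl(3q-\epsilon,\ (p+\epsilon)/3\bigr),\qquad \epsilon=\lfloor 3q\rfloor ,
$$

with $F=R$ on the strip $\epsilon=1$ and $F=1$ elsewhere.

Our second class consists of $C^\infty$ diffeomorphisms that preserve the area form $\omega$, with $F$ of compact support. On the torus, displacements are then measured modulo one. We assume the following.

* **(H1)** Every orbit that stays in $\operatorname{supp}F$ for all times lies in a set $\Lambda$ that is a finite disjoint union of hyperbolic basic sets of saddle type.
* **(H2)** If $\Lambda$ is the whole torus, then $F\le R<1$ on some nonempty open set.
* **(H3)** $F$ is Lipschitz near the fixed points in $\Lambda$ and continuous at each point of the tangle $\mathcal H$.

Here the *tangle* $\mathcal H$ is the set of non-fixed points $h\in\Lambda$ whose orbits converge to fixed points $z_\pm$ as $t\to\pm\infty$. It is countable, because it consists of transversal intersections of finitely many immersed curves. The class includes scattering maps with a horseshoe, and Anosov maps with complete or partial openings.

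We use two known facts.

**(P1)** The stable and unstable laminations of $\Lambda$ extend to two transverse, locally invariant $C^1$ foliations of a neighborhood $N$ (Appendix 1 of Ref. [12], and Ref. [13] for Anosov maps). We take $N$ so small that $\Lambda$ is its maximal invariant set. Stable segments then shrink by a factor $C\theta^n$ under $f^n$ while their images stay in $N$, and so do unstable segments under $f^{-n}$.

**(P2)** There are a compact neighborhood $N_0$ of $\Lambda$ and $\varepsilon>0$ such that the $\varepsilon$-neighborhood of $N_0$ lies in $N$ and

$$
\int\prod_{j=0}^{n-1}\hat F(x_j)\,dx\le C\theta^n,\qquad 
\hat F(x)=\sup\{F(y):y\in N_0,\ |y-x|<\varepsilon\}.
\tag{4}
$$

The empty supremum is zero. If $\Lambda$ is not the whole torus, area preservation prevents its basic sets from being attractors. Equation (4) is then the exponential escape from a small neighborhood of such sets [14,15]. In the Anosov case $\hat F\le R$ on an open set. Equation (4) then follows from the large deviation bound [15], by which only an exponentially small area of orbits visits that set less often than a fixed small frequency.

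Let $z\in\Lambda$ be a fixed point with multipliers $\lambda,\lambda^{-1}$, where $|\lambda|>1$. Its two invariant manifolds have smooth linearizing coordinates $u$ and $v$ [16]. Extending them along the foliations gives a $C^1$ chart in which

$$
f(u,v)=(\lambda u,\lambda^{-1}v).
$$

We scale the chart so that $\omega=du\wedge dv$ at $z$. The density of $\omega$ is continuous and invariant, so this identity holds on both axes.

The fields $X^u=u\,\partial_u$ on the unstable axis and $X^s=v\,\partial_v$ on the stable axis do not depend on the scaling. They extend invariantly to the global manifolds. For $h\in\mathcal H$ we define

$$
\Omega(h)=|\omega(X^u(h),X^s(h))|,\qquad I(h)=\prod_{j\in\mathbb Z}F(h_j),\qquad D(z)=|2-\lambda-\lambda^{-1}|.
\tag{5}
$$

The number $\Omega(h)>0$ is Lazutkin's invariant [10], up to a conventional factor $\ln|\lambda|$ for each manifold. By (H3), $I(h)>0$ exactly when the orbit avoids the zeros of $F$ and $F(z_\pm)=1$. We write $I(h)=I^-(h)I^+(h)$, splitting the product into $j<0$ and $j\ge0$.

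## III. Results

### A. The tribaker map, for all periods

Which points does $L_{\rm c}$ single out? Let $f=\mathcal B^k$ and $b=3^k$. Grouping ternary digits into words of length $k$, a point becomes a sequence $\dots w_{-1}.w_0w_1\dots$ on which $f$ acts as the shift. Points with several expansions are counted once for each.

A word $w$ containing the digit $1$ exactly $i$ times has reflectivity $F(w)=R^i$, with $0^0=1$. The constant sequence $\dots w.ww\dots$ is a fixed point $(q_w,p_w)$. The cell $X_n(x)$ is the square of side $b^{-n}$ whose points share the words $w_{-n},\dots,w_{n-1}$ with $x$.

A *run* is a maximal block of equal consecutive words. We say that $x$ lies on a *cross* if $w_{-1}=w_0$ and the run containing these two words is infinite. The crosses consist of two segments of length $1/b$ through each fixed point. Every orbit other than a fixed point has points off the crosses.

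For $x$ off the crosses, set $A(x)=0$ unless its sequence ends in an infinite run. If that run has word $w$, starts at time $r\ge0$, and $\rho=F(w)$, set

$$
A(x)=\frac{I_r(x)\,b^{-sr}}{(b-1)^s(1-\rho b^{-s})}
\left[\frac{q_w^{1-s}+(1-q_w)^{1-s}}{1-s}
+\delta_{\rho,1}\,\frac{1-b^{-1}}{1-b^{s-1}}\,|p_r-p_w|^{-s}\right].
\tag{6}
$$

**Theorem 1.** *Let $k\ge1$, $0\le R<1$ and $0<s<1$. Let $n\to\infty$ with $T-n\to\infty$, allowing $T=\infty$. For every $x=(q,p)$ off the crosses,*

$$
b^{-2sn}\langle L_{\rm c}\rangle_{X_n(x)}\longrightarrow A(q,p)\,A(p,q).
\tag{7}
$$

*The limit is positive if and only if $x$ is homoclinic or heteroclinic to POs of period dividing $k$ and its orbit avoids the zeros of $F$.*

*Proof.* On the strip $w_0=w$ the map is affine, and

$$
|q_1-q_0|=(b-1)|q_0-q_w|,\qquad |p_1-p_0|=(1-b^{-1})|p_0-p_w|.
$$

Suppose a run of $w$ occupies the times $r,\dots,r+m-1$. For $0\le j<m$,

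$$
|q_{r+j}-q_w|=b^{j-m}|q_{r+m}-q_w|,\qquad |p_{r+j}-p_w|=b^{-j}|p_r-p_w|.
\tag{8}
$$

The number $q_w$ is a multiple of $1/(b-1)$, and its distance from every other strip is at least $b^{-2}$. The same holds for $p_w$. Hence $|q_{r+m}-q_w|$ and $|p_r-p_w|$ lie in $[b^{-2},1]$.

If $w_{-1}=w_0$, the run through time zero is finite, and its contribution is bounded on all small cells around $x$. Any run starting at $r\ge0$ contributes at most

$$
Y_r=C\,b^{sm_r}\prod_{j=0}^{r-1}F(w_j)
$$

to $L^+$, where $m_r$ counts the consecutive words equal to $w_r$ from time $r$ on. This bound depends only on the future words $w_0,w_1,\dots$

On $X_n(x)$ the unspecified words are independent and uniform. The number $\mu$ of consecutive words from time $n$ on that equal a prescribed word is geometrically distributed, and

$$
\langle b^{s\mu}\rangle=\frac{1-b^{-1}}{1-b^{s-1}}.
\tag{9}
$$

Thus $\langle Y_r\rangle\le Cb^{s(n-r)}$ for $r<n$. For $r\ge n$ we have $\langle Y_r\rangle\le C\bar F^{\,r-n}$, where $\bar F=[(2+R)/3]^k<1$. Therefore

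$$
b^{-sn}\sum_{r>r_0}\langle Y_r\rangle\le Cb^{-sr_0}+Cb^{-sn}.
\tag{10}
$$

The finite runs of $x$ that start by time $r_0$ contribute a bounded amount. Letting $n\to\infty$ and then $r_0\to\infty$, only an infinite final run of $x$ can contribute at order $b^{sn}$.

On the cell, that run has length $m=n-r+\mu$. By Eq. (8), its contribution is

$$
\frac{I_r}{(b-1)^s}\sum_{0\le j<\min(m,T-r)}\rho^j
\left[b^{s(n-r-j)}|q_n-q_w|^{-s}+b^{s(j+1)}|p_r-p_w|^{-s}\right].
$$

We divide by $b^{sn}$ and average. Since $q_n$ is uniform on $[0,1]$, the first term gives the first term of Eq. (6). In the second, $p_r$ converges uniformly on the cell to its value at $x$. For $\rho<1$ the sum is $o(b^{sm})$ and contributes nothing. For $\rho=1$, the geometric sum and Eq. (9) give the second term of Eq. (6).

So $b^{-sn}L^+$ is squeezed between functions of the future words whose means tend to $A(q,p)$. Exchanging $q$ and $p$ reverses the digit sequence and gives $L^-(q,p)=L^+(p,q)$. Hence $b^{-sn}L^-$ is squeezed between functions of the past words whose means tend to $A(p,q)$. Past and future are independent on the cell, which proves Eq. (7). The last assertion follows from Eq. (6). ∎

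Several consequences follow. For $R=0$ the peaks mark exactly the connections inside the repeller, including those of period three that were left unchecked in Ref. [7]. Heteroclinic points appear at the same order as homoclinic ones. The heights decrease exponentially with the length of the excursion, which explains why short excursions dominate the pictures.

The crosses must be excluded. If $w_{-1}=w_0=w_1=\cdots$ and $F(w_0)>0$, the terms $t=0$ and $t=-1$ are each at least of order $b^{sn}$, whatever the remote past.

The Fermi–Dirac reflectivity of Ref. [7] with $0<R<1$ detects the same points as the step with $R>0$. It is bounded above by a step reflectivity with some $R'<1$, which gives the upper bounds. It is bounded below by $R$, so the first step of each infinite run gives a lower bound of the right order.

### B. Failure of the componentwise descriptor

In the baker map the coordinate axes are the invariant directions. Without this alignment the conclusion can fail. Consider the cat map $G(q,p)=(2q+p,q+p)$, whose only fixed point is the origin. Take any positive Lipschitz reflectivity with $F(0)=1$ and $F\not\equiv1$.

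**Proposition 1.** *Let $0<s<1/2$ and $2\le T\le\infty$. The point $y=(0,1/2)$ is not in the tangle, yet*

$$
\langle L_{\rm c}\rangle_{B(y,\delta)}\ge C^{-1}\delta^{-2s}.
$$

*At any homoclinic point $h$ along whose orbit neither increment vanishes,*

$$
\langle L_{\rm c}\rangle_{B(h,\delta)}\le C\delta^{-s}.
$$

*Proof.* The increments of $q$ and $p$ are $q+p$ and $q$, modulo one. The point $y$ has period three. The second increment vanishes at $y$, and the first vanishes at $y_{-2}=(1/2,1/2)$. Both factors in Eq. (2) therefore exceed $C^{-1}\delta^{-s}$ on $B(y,\delta)$.

Now let $\lambda$ be the large eigenvalue of $G$. At time $t\ge0$, each increment is a linear function of $x$ modulo one, with gradient of order $\lambda^t$. At $h$, its distance from the integers is at least $C^{-1}\lambda^{-t}$.

Fix $2<\gamma<1/s$, define $\gamma'$ by $1/\gamma+1/\gamma'=1/2$, and take norms with respect to normalized area on $B(h,\delta)$. While $\lambda^{2t}\delta$ is below a small constant, $\|g_{\rm c}(x_t)\|_\gamma\le C\lambda^{st}$. For all later times, direct integration gives

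$$
\|g_{\rm c}(x_t)\|_\gamma\le C\bigl[1+(\lambda^t\delta)^{-s}\bigr].
$$

By Eq. (4), $\|I_t\|_{\gamma'}\le\min\{1,(C\delta^{-2}\theta^t)^{1/\gamma'}\}$. Hölder's inequality and summation over $t$ give

$$
\|L^+\|_2\le C\delta^{-s/2}+C\ln(1/\delta).
$$

The same holds for $L^-$, and the Cauchy–Schwarz inequality finishes the proof. ∎

One such $h$ is the projection of $(1,0)$ on the stable eigenline along the unstable one. Its increments have the form $i/2+l/(2\sqrt5)$, with $i$ an integer and $|l|$ a Lucas number, so none vanishes. Refining the grid makes this true homoclinic point arbitrarily faint compared with the spurious peak.

### C. The Euclidean descriptor

The kernel $g_{\rm e}$ is singular only at fixed points. This turns out to be enough for every map satisfying (H1)–(H3). Let $\chi$ be the least value of $\ln|\lambda|$ among the fixed points in $\Lambda$.

**Theorem 2 (detection).** *Let $0<s<2$ and $T\ge\ln(1/\delta)/(2\chi)$, allowing $T=\infty$. For every non-fixed point $x^*$, the quantity*

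$$
\delta^{s}\langle L_{\rm e}\rangle_{B(x^*,\delta)}
$$

*is bounded as $\delta\to0$. It stays bounded away from zero if $x^*\in\mathcal H$ and $I(x^*)>0$. In every other case it tends to zero.*

**Theorem 3 (measurement).** *Let $s=2$. For every continuous $\varphi$ whose support is compact and contains no fixed point,*

$$
\lim_{T\to\infty}\frac1{T^2}\int\varphi\,L_{\rm e}\,dx
=\pi^2\sum_{h\in\mathcal H}\frac{I(h)\,\varphi(h)}{D(z_-)\,D(z_+)\,\Omega(h)} .
\tag{11}
$$

*The series converges absolutely. It is also the limit of the single terms*

$$
\int\varphi\;I_t\,g_{\rm e}(x_t)\;I_{-t'}\,g_{\rm e}(x_{-t'})\,dx\qquad(t,t'\to\infty).
\tag{12}
$$

The limit in Eq. (11) has no continuous background, and it is invariant under area-preserving changes of coordinates. Its mass at $h$ determines $\Omega(h)$ from the multipliers and the intensity, with no need to construct the manifolds.

For example, the homoclinic points of the opened cat map are the stable projections $h_m$ of the nonzero integer vectors $m$. Here $D=1$, and $\Omega(h_m)$ is the area spanned by the stable and unstable components of $m$. The limit measure is

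$$
\sqrt5\,\pi^2\sum_{m\ne0}\frac{I(h_m)}{|m_1^2-m_1m_2-m_2^2|}\,\delta_{h_m}.
$$

### D. Passages near the fixed points

The tangle can be dense in $\Lambda$, so the local analysis of one saddle is not sufficient. We need a summable bound on all passages near all fixed points. From now on $g=g_{\rm e}$.

By compactness and (H1), there is an $n_0$ such that $x$ lies in the interior of $N_0$ whenever $x_j\in\operatorname{supp}F$ for $|j|\le n_0$. Let $x^*$ be a non-fixed point with $x^*_0,\dots,x^*_{n_0}$ in the interior of $N_0$.

Choose $C^1$ coordinates $(\xi,\eta)$ centered at $x^*$, with $\xi$ constant on stable leaves and $\eta$ constant on unstable leaves. We introduce three scales $\ell\ll c\ll\ell_0\ll\varepsilon$, chosen from the largest down.

* The box $U_0=\{|\xi|,|\eta|<\ell_0\}$ stays away from all fixed points, and its iterates up to time $n_0$ lie in $N_0$.
* Around each fixed point $z\in\Lambda$ we take the box $Q_z=\{|u|,|v|<c\}$. The doubled boxes are disjoint from each other and from $U_0$. Their iterates for times $|j|\le n_0$ lie in $N_0$, and $F$ is Lipschitz on them.
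* The working neighborhood is $U=\{|\xi|,|\eta|<\ell\}$.

Orbits enter $Q_z$ through the set $E_z=\{|u|<c,\ c/|\lambda|\le|v|<c\}$. Since $\mathcal H$ is countable, we may choose $c$ so that no point of $\mathcal H$ lies on the boundary of an entry set, for $f$ or for $f^{-1}$.

Suppose that $x\in U$, that $x_0,\dots,x_r\in N_0$, and that $x_r\in Q_z$. Pull back by $f^r$ the unstable segment through $x_r$ that crosses $Q_z$. By (P1) and $c\ll\ell_0$, this gives a segment in $U_0$ lying over a $\xi$-interval $\Delta_S$. We call

$$
S=\Delta_S\times(-\ell,\ell)
$$

a *strip* of generation $r_S=r$. Let $a_S\le1$ be the supremum of $\prod_{j<r}F(x_j)$ over the points $x$ that produce this strip.

By (P1) and $\ell\ll c$, the orbits starting in $S$ stay within $\varepsilon$ of one another up to time $r$, and $f^r(S)$ lies in the doubled box. Invariance of the foliations gives

$$
f^r(\xi,\eta)=(u_S(\xi),v_S(\eta)),
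$$

where $u_S$ maps $\Delta_S$ onto $(-c,c)$. Thus a strip is determined by any of its stable segments, and distinct strips of one generation are disjoint. There are finitely many in each generation, because the derivative of $f^r$ is bounded on them.

For $x\in U$ we have the exact decomposition

$$
I_t\,g(x_t)=K^0_t+\sum_{S:\,r_S\le t}K_{S,t}.
\tag{13}
$$

Here $K_t^0$ is the left side restricted to those $x$ for which $x_t$ lies in no box $Q_z$. The term $K_{S,t}$ is the left side restricted to those $x\in S$ that enter $Q_z$ at time $r_S$ and remain there through time $t$.

**Lemma.** *The decomposition (13) holds, and there are functions $0\le m_t(\xi)\le1$ such that, with $j=t-r_S$,*

$$
K^0_t\le Cm_t(\xi),\qquad 
K_{S,t}\le Ca_S\mathbf 1_{\Delta_S}(\xi)\bigl(|\lambda|^j|u_S(\xi)|+|\lambda|^{-j}\bigr)^{-s}.
\tag{14}
$$

*Moreover,*

$$
C^{-1}\le|\Delta_S|\,|u_S'|\le C,\qquad \int m_t\,d\xi\le C\theta^t,\qquad \sum_{S:\,r_S=r}a_S|\Delta_S|\le C\theta^r .
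\tag{15}
$$

*Proof.* If $I_t(x)\ne0$, the choices of $n_0$ and $U_0$ give $x_j\in N_0$ for $0\le j\le t-n_0$. If also $x_t\in Q_z$, the choice of $c$ extends this to all $0\le j\le t$. In that case $x$ lies in exactly one strip whose generation is its last entry time, and $I_t(x)\le a_S$. This proves Eq. (13).

On $Q_z$ we have $|f(y)-y|\ge C^{-1}(|u|+|v|)$, and at entry $|v|\ge c/|\lambda|$. This gives the bound on $K_{S,t}$.

Outside the boxes, $g$ is bounded on $\operatorname{supp}F$. If $I_t(x)\neq0$, contraction along stable leaves gives

$$
I_t(x)\le\prod_{0\le j<t-n_0}\hat F(y_j)
$$

for every $y\in U$ with $\xi(y)=\xi(x)$. Define $m_t(\xi)$ as the average of this product over $\eta$. The bound on $K_t^0$ follows, and Eq. (4) bounds $\int m_t\,d\xi$.

The area density is bounded above and below in both charts. Area preservation therefore gives $C^{-1}\le|u_S'(\xi)v_S'(\eta)|\le C$. Holding $\eta$ fixed shows that $u_S'$ varies by a bounded factor on $\Delta_S$. Since the image of $\Delta_S$ has length $2c$, the first bound in Eq. (15) follows.

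Finally, $a_S\le\prod_{j<r}\hat F(y_j)$ for every $y\in S$. Integrating over the disjoint strips and using Eq. (4) gives the last bound. ∎

We also need the limit of the intensity during a passage. Let $h\in\mathcal H$, with $h_r\in Q_z$ and $u(h_r)=0$. Then

$$
x\to h,\quad j\to\infty,\quad \lambda^ju(x_r)\to0
\quad\Longrightarrow\quad I_{r+j}(x)\to I^+(h).
\tag{16}
$$

Indeed, $|I_{r+j}(x)-I_{r+j}(h)|\le\sum_{i=0}^{r+j}|F(x_i)-F(h_i)|$. The terms with $i<r$ tend to zero by (H3). By the Lipschitz condition, the others add up to at most

$$
C\bigl(|\lambda^ju(x_r)|+|v(x_r)-v(h_r)|\bigr).
$$

For $x^*\in\Lambda$, the construction applies to $f$ and $f^{-1}$ with the same $U$. The forward bounds depend only on $\xi$ and the backward bounds only on $\eta$. This replaces the independence used in Theorem 1.

### E. Proof of Theorem 2

Put $\sigma=s/2<1$. Splitting the sum where $|\lambda|^{2j}|u|$ passes one gives

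$$
\sum_{j\ge0}\bigl(|\lambda|^j|u|+|\lambda|^{-j}\bigr)^{-s}\le C|u|^{-\sigma}.
$$

By the Lemma, for all $T$,

$$
L^+\le C\sum_{r\ge0}\Phi_r(\xi),\qquad 
\Phi_r=m_r+\sum_{S:\,r_S=r}a_S\mathbf 1_{\Delta_S}|u_S|^{-\sigma}.
$$

Let $J$ be an interval. The derivative bound in Eq. (15) gives

$$
\int_{J\cap\Delta_S}|u_S|^{-\sigma}d\xi\le C|\Delta_S|^\sigma|J\cap\Delta_S|^{1-\sigma}.
$$

By Hölder's inequality, $a_S\le1$, and disjointness,

$$
\sum_{r_S=r}a_S|\Delta_S|^\sigma|J\cap\Delta_S|^{1-\sigma}
\le\Bigl(\sum_{r_S=r}a_S|\Delta_S|\Bigr)^{\sigma}|J|^{1-\sigma}.
$$

Also $\int_Jm_r\le\min(|J|,C\theta^r)$. Together these give

$$
\int_J\Phi_r\,d\xi\le C\theta^{\sigma r}|J|^{1-\sigma}.
\tag{17}
$$

Suppose first that $x^*\in\Lambda$. The disc $B(x^*,\delta)$ lies in $J\times J$ with $J=(-C\delta,C\delta)$. Equation (17) and its backward version give $\langle L_{\rm e}\rangle\le C\delta^{-s}$. There are three cases.

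*(i) $x^*\notin\mathcal H$.* Say its forward orbit does not converge to a fixed point. Then no $u_S$ vanishes at $\xi=0$, so each $\Phi_r$ is bounded near zero. Hence $\delta^{\sigma-1}\int_J\Phi_r\to0$ for each $r$. By Eq. (17) and dominated convergence, the sum over $r$ also tends to zero. Thus $\langle L_{\rm e}\rangle=o(\delta^{-s})$.

*(ii) $x^*\in\mathcal H$ and $I(x^*)=0$.* Say $I^+(x^*)=0$. Given $\tau>0$, continuity provides a time $t_0$ with $I_{t_0}<\tau$ near $x^*$. There $I_t\le\tau^{1/2}I_t^{1/2}$ for $t\ge t_0$, while the earlier terms of $L^+$ are bounded. The upper bounds above also hold for the reflectivity $\sqrt F$, since they use only (H1) and (H2). Hence

$$
\limsup_{\delta\to0}\delta^s\langle L_{\rm e}\rangle\le C\tau^{1/2},
$$

and $\tau$ is arbitrary.

*(iii) $x^*\in\mathcal H$ and $I(x^*)>0$.* Choose $r$ with $x_r^*$ on the stable axis of $Q_{z_+}$, and put

$$
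t=\Bigl\lfloor\frac{\ln(1/\delta)}{2\ln|\lambda|}\Bigr\rfloor-1<T.
$$

On the disc, $u(x_r)=O(\delta)$, so $x_t$ lies within $O(\delta^{1/2})$ of $z_+$. By Eq. (16), $I_t\to I^+(x^*)>0$ uniformly there. This single term gives $L^+\ge C^{-1}\delta^{-\sigma}$ on the whole disc. The same bound holds for $L^-$.

It remains to consider $x^*\notin\Lambda$. Its orbit leaves $\operatorname{supp}F$, say in the past. Near $x^*$, the factor $L^-$ then has only finitely many nonzero terms, all bounded. If the forward orbit also leaves the support, $L^+$ is bounded as well. Otherwise the Lemma applies at $x^*_{n_0}$, and

$$
L^+(x)\le C+L^+(x_{n_0}).
$$

Equation (17) gives $\langle L_{\rm e}\rangle=O(\delta^{-\sigma})=o(\delta^{-s})$. ∎

### F. Proof of Theorem 3

For $s=2$ the integral

$$
\int_{\mathbb R}\bigl(|\lambda|^j|u|+|\lambda|^{-j}\bigr)^{-2}du=2
\tag{18}
$$

does not depend on $j$. By the Lemma, the $\xi$-integral of the bound on $K_{S,t}$ is at most $Ca_S|\Delta_S|$. These numbers have a finite sum over all strips.

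By a partition of unity, we may assume that $\varphi$ is supported in a small neighborhood $U$ of a non-fixed point $x^*$. If $x^*\notin\Lambda$, the last paragraph of Sec. III E, with Eq. (18) in place of Eq. (17), shows that the integrals (12) are uniformly bounded. They also vanish when $t$ and $t'$ are both large. Such neighborhoods contribute nothing.

Now let $x^*\in\Lambda$, and insert Eq. (13) and its backward version in Eq. (12). The terms containing a factor $K^0$ add up to $O(\theta^t+\theta^{t'})$. A forward strip $S$ and a backward strip $S'$ together contribute at most

$$
C\,a_S|\Delta_S|\;a_{S'}|\Delta_{S'}|,
\tag{19}
$$

uniformly in $t$ and $t'$. This bound is summable. Hence the integrals (12) are uniformly bounded, and we may take the limit one pair at a time.

Fix a pair of strips, of generations $r$ and $r'$, leading to the fixed points $z_+$ and $z_-$. On $\Delta_S\times\Delta_{S'}$ use the $C^1$ coordinates

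$$
\alpha=u_S(\xi),\qquad \beta=v_{S'}(\eta).
$$

On $S\cap S'$ these are $u(x_r)$ and $v(x_{-r'})$, in the charts of $z_+$ and $z_-$ respectively. Let $h$ be the point $\alpha=\beta=0$.

Put $j=t-r$, and let $j'$ be the corresponding duration of the backward passage. Substitute

$$
\alpha=\lambda_+^{-2j}y,\qquad \beta=\lambda_-^{-2j'}y',
$$

where $\lambda_\pm$ are the unstable multipliers of $z_\pm$. By Eq. (14), the new integrand is bounded by $C(1+|y|)^{-2}(1+|y'|)^{-2}$. For fixed $(y,y')$, the point $x$ tends to $h$.

The limit is therefore zero if $h\notin\operatorname{supp}\varphi$. Otherwise $h\in U$, its whole orbit stays in $N$, and so $h\in\mathcal H$. By the choice of $c$, the two entry conditions hold near $h$ exactly when they hold at $h$. If either fails, the limit is again zero. Conversely, each $h\in\mathcal H\cap U$ satisfies both conditions for exactly one pair of strips, because an entry set cuts its invariant manifold in a fundamental domain.

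Take that pair, and write $v_h=v(h_r)$ and $u_h=u(h_{-r'})$. In the chart of $z_+$ we have $x_t=\lambda_+^{-j}(y,v(x_r))$. Differentiability at $z_+$ gives

$$
\lambda_+^{-2j}g(x_t)\longrightarrow|y\,\mathbf e_1+v_h\,\mathbf e_2|^{-2},
$$

where $\mathbf e_1=(\lambda_+-1)\partial_u$ and $\mathbf e_2=(\lambda_+^{-1}-1)\partial_v$ are vectors at $z_+$. They span the area $D(z_+)$. Completing the square gives

$$
\int_{\mathbb R}\frac{dy}{|y\,\mathbf e_1+v_h\,\mathbf e_2|^{2}}=\frac{\pi}{D(z_+)\,|v_h|}.
$$

The backward factor similarly gives $\pi/(D(z_-)|u_h|)$. By Eq. (16), the product of the intensities tends to $I(h)$.

Define the Jacobian $\{\alpha,\beta\}$ by $d\alpha\wedge d\beta=\{\alpha,\beta\}\,\omega$. Dominated convergence shows that the pair contributes

$$
\frac{\pi^2\,I(h)\,\varphi(h)}{D(z_+)\,D(z_-)\,\bigl|v_hu_h\{\alpha,\beta\}(h)\bigr|}.
\tag{20}
$$

On the stable axis $\omega=du\wedge dv$, so $\omega(X^s,\cdot)=-v\,du$. Both $\omega$ and $X^s$ are invariant under $f$. Pulling back to $h$, and arguing in the same way for $X^u$, we get

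$$
\omega(X^s,\cdot)=-v_h\,d\alpha,\qquad \omega(X^u,\cdot)=u_h\,d\beta .
$$

In two dimensions, $\omega(X,\cdot)\wedge\omega(Y,\cdot)=\omega(X,Y)\,\omega$. Therefore

$$
\bigl|v_hu_h\{\alpha,\beta\}(h)\bigr|=\Omega(h).
$$

Summing Eq. (20) over the pairs gives the limit of Eq. (12), and Eq. (19) gives absolute convergence. Finally, $T^{-2}\int\varphi L_{\rm e}\,dx$ is the mean of the integrals (12) over $0\le t<T$ and $1\le t'\le T$. These are uniformly bounded and converge, so their mean has the same limit. ∎

### G. Closed maps

What changes without the opening? Let $F\equiv1$, let $f$ be an ergodic map of the torus, and suppose that $g$ is square integrable. This covers the tribaker map with $s=0.3$.

By von Neumann's ergodic theorem, $L^\pm/T\to\int g\,dx$ in mean square. Consequently $L/\int L\,dx\to1$ in $L^1$, and the contrast on any fixed grid disappears as $T\to\infty$. By comparison, Theorem 1 holds at $T=\infty$ for every $R<1$. This accounts for the difference between open and closed maps reported in Ref. [7].

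## IV. Conclusions

The peaks observed by Carlo and Borondo have an exact description. In the tribaker map, outside a finite set of segments, they occur precisely at the surviving homoclinic and heteroclinic points, with heights given by Eqs. (6) and (7) for every period. The cat map shows that the componentwise descriptor cannot be trusted when the coordinates do not follow the invariant directions.

The Euclidean descriptor has no such restriction. For smooth area-preserving open maps with a hyperbolic trapped set, it detects the surviving tangle with no false positives, using an integration time logarithmic in the resolution. At exponent $-2$ it converges, after rescaling, to an explicit atomic measure from which the Lazutkin invariants can be read.

All these statements are asymptotic, and we have not estimated the errors on a given finite grid. Theorems 2 and 3 also rely on smoothness and uniform hyperbolicity. Their extension to billiards with singularities and to mixed phase spaces remains open.
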